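\documentclass[11pt]{amsart}

\usepackage[margin=30mm]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bdy}{\partial}
\DeclareMathOperator{\leb}{Leb}
\DeclareMathOperator{\sh}{Sh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Stationary measures stay singular under quasi-symmetries]{A short proof that stationary measures from hyperbolic surfaces with cusps stay singular under quasi-symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azemar and Gadre proved the following conjecture of McMullen.
If the stationary measure of a random walk on a non-uniform lattice in $SL(2,\RR)$ has exponential decay for cusp excursions, then its image under every quasi-symmetry of the circle is singular.
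This note gives a short proof, which compares two concentric intervals near a point of differentiability.
It uses only plane hyperbolic geometry and Lebesgue's differentiation theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Write $\leb$ for the Lebesgue measure on the circle $S^1$.
A homeomorphism $f$ of $S^1$ is a \emph{quasi-symmetry} with constant $K \geqslant 1$ if $\leb(f(I)) \leqslant K \leb(f(J))$ whenever $I$ and $J$ are adjacent intervals of the same length.
Beurling and Ahlfors showed that such a map can be singular.
See \cite{Beu-Ahl}.
So some singular measures can be straightened, that is, carried to $\leb$ by a quasi-symmetry.

\medskip
Random walks are a natural source of singular measures.
A random walk on a lattice $\Gamma < SL(2,\RR)$ is \emph{non-elementary} if the support of its step distribution generates a semigroup containing two hyperbolic elements with no common fixed point.
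Almost every sample path then converges to $S^1 = \bdy_\infty \HH^2$, and the law $\nu$ of the limit is the \emph{stationary measure}.
When $\Gamma$ is non-uniform, so that $\HH^2/\Gamma$ has cusps, $\nu$ is known to be singular under a moment condition.
See \cite{Gui-LeJ}, \cite{Der-Kle-Nav} and \cite{Gad-Mah-Tio}.
For finitely supported walks on uniform lattices, singularity was recently proved by B\'enard \cite{Ben} and by Kosenko--Tiozzo \cite{Kos-Tio}.

\medskip
In the non-uniform case the cusps lift to a packing of $\HH^2$ by horoballs.
Roughly, $\nu$ has \emph{exponential decay for excursions} if a $\nu$-random ray that enters one of these horoballs has an exponentially small chance of leaving it at horocyclic distance more than $r$ from where it entered.
Definition~\ref{d:decay} makes this precise.
Under this hypothesis, Azemar and Gadre confirmed a conjecture of McMullen by proving the following theorem.
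See \cite[Theorem 1.1]{Aze-Gad}.

\begin{theorem}[Azemar--Gadre]
\label{t:main}
Let $\nu$ be the stationary measure of a non-elementary random walk on a non-uniform lattice $\Gamma < SL(2,\RR)$, and assume that $\nu$ has exponential decay for excursions.
Then, for every quasi-symmetry $f$ of $S^1$, the pushforward $f_* \nu$ and $\leb$ are mutually singular.
\end{theorem}

The purpose of this note is to give a simpler proof.

\subsection{The proof by porosity}
The only earlier proof that we know is the one in \cite{Aze-Gad}.
It starts from Sullivan's count of horoballs of a given size \cite{Sul}, which rests on mixing of the geodesic flow, and builds an infinite hierarchy of nested horoball shadows.
The Borel--Cantelli lemma bounds the excursions of a typical ray along the hierarchy.
The bounds define non-uniformly porous sets, and a theorem of Wu \cite{Wu} shows that the quasi-symmetric images of these sets are null.

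\subsection{The proof by differentiation}
We use none of these steps.
The porous sets of \cite{Aze-Gad} are explicit and independent of $f$, but the theorem does not require such sets, and we do not construct any.
Instead we show directly that the density $h$ of the absolutely continuous part of $f_* \nu$ vanishes.

\medskip
All but countably many points $p \in S^1$ lie in arbitrarily small shadows $J$ of slightly enlarged horoballs.
Halve $J$ about its midpoint $k$ times.
The length of its image under $f$ decreases at most exponentially in $k$, while its $\nu$-measure decreases faster than any exponential.
So the average density of $f_* \nu$ drops by a definite factor.
For almost every $f(p)$, however, the averages before and after halving both tend to $h(f(p))$, which must therefore be zero.

\subsection{Related arguments}
We keep from \cite{Aze-Gad} the basic contrast between exponential decay of the stationary measure and polynomial decay of length.
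Comparing difference quotients on nested intervals is the classical method by which Salem \cite{Sal} showed that Minkowski's question mark function is singular.
Parad\'{\i}s, Viader and Bibiloni \cite{Par-Via-Bib} showed that this function has no finite non-zero derivative at any point, and our argument is of the same type.
Zooming in on a point of differentiability along a recurrent ray is also familiar from Mostow rigidity.
See, for instance, \cite{Tuk}.

\section{Horoball shadows}
\label{s:shadows}

Choose disjoint neighbourhoods of the cusps of $\HH^2/\Gamma$.
Their lifts form a family $\calH$ of closed horoballs with disjoint interiors.
Comparing areas shows that only finitely many of them meet any given ball.
In particular, their points at infinity $p_\infty(H)$ form a countable set $P \subset S^1$.

\medskip
All rays start at a fixed base-point $x \in \HH^2$.
The \emph{midpoint} and \emph{radius} of an interval in $S^1$ always refer to the visual angle at $x$.
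We write $tI$ for the interval with the same midpoint as $I$ and $t$ times the radius.

\medskip
Let $H$ be any horoball that does not contain $x$.
The \emph{excursion} of a ray that meets $H$ is the length of the arc of $\bdy H$ between its points of entry and exit.
The ray to $p_\infty(H)$ has infinite excursion.
For $r \geqslant 0$, the \emph{shadow} $\sh_r(H) \subset S^1$ consists of the endpoints of the rays that meet $H$ with excursion at least $r$.

\begin{lemma}
\label{l:radius}
The shadow $\sh_r(H)$ is the interval with midpoint $p_\infty(H)$ and radius
\[
\arcsin \left( \frac{e^{-d(x,H)}}{\sqrt{1 + r^2/4}} \right).
\]
\end{lemma}

\begin{proof}
Put $d = d(x,H)$ and use the upper half-plane, with $H = \{ \operatorname{Im} z \geqslant 1 \}$ and $x = i e^{-d}$.
Consider a ray at angle $\theta > 0$ to the upward vertical.
If $\theta \geqslant \pi/2$, it misses $H$.
Otherwise it passes over the top of a Euclidean semicircle of radius $R = e^{-d}/\sin\theta$.
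It then meets $H$ exactly when $R \geqslant 1$, with excursion $2\sqrt{R^2-1}$.
So its endpoint is in $\sh_r(H)$ exactly when $R^2 \geqslant 1 + r^2/4$.
\end{proof}

\begin{lemma}
\label{l:intervals}
There is a constant $L > 1$ with the following property.
For every $p \in S^1 - P$ there are horoballs $H_n \in \calH$ and intervals $J_n \ni p$, with radii tending to zero, such that
\[
2^{-k} J_n \subset \sh_r(H_n) \subset \sh_0(H_n) \subset J_n
\qquad \text{whenever } r \geqslant 0 \text{ and } 2^k \geqslant L(1+r).
\]
\end{lemma}

\begin{proof}
The complement of the cusp neighbourhoods is relatively compact in $\HH^2/\Gamma$.
So there is $D > 0$ such that the closed $D$-neighbourhoods $\widehat H$ of the horoballs $H \in \calH$ cover $\HH^2$.
Each $\widehat H$ is a horoball with the same point at infinity as $H$.
Since $p \notin P$, the ray to $p$ meets each $\widehat H$ in a bounded set.
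Hence it meets infinitely many of them, say $\widehat H_1, \widehat H_2, \dots$.
The distances $d_n = d(x,H_n)$ tend to infinity, and we may assume that they all exceed $D$.

\medskip
The interval $J_n = \sh_0(\widehat H_n)$ contains $p$ and $\sh_0(H_n)$.
We apply Lemma~\ref{l:radius}, using $t \leqslant \arcsin t \leqslant 2t$ for $0 \leqslant t \leqslant 1$.
The intervals $J_n$ and $\sh_r(H_n)$ have the same midpoint, the first has radius at most $2e^{D-d_n}$, and the second has radius at least $e^{-d_n}/(1+r)$.
So we may take $L = 2e^D$.
\end{proof}

\section{Quasi-symmetries and differentiation}
\label{s:differentiation}

The definition of a quasi-symmetry enters only through the standard doubling estimate.

\begin{lemma}
\label{l:doubling}
Let $f$ be a quasi-symmetry with constant $K$, and put $M = 2K+1$.
Then every sufficiently short interval $J$ satisfies
\[
\leb(f(J)) \leqslant M^k \leb(f(2^{-k}J)) \qquad \text{for all integers } k \geqslant 1.
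\]
\end{lemma}

\begin{proof}
By iteration it is enough to treat $k = 1$.
Put $I = \frac12 J$.
Each of the two components of $J - I$ subtends half the visual angle that $I$ does.
Visual angle has a continuous positive density with respect to $\leb$, and for short $J$ this density varies on $J$ by a factor of at most $2$.
So neither component has length greater than $\leb(I)$.
Thus $J$ is covered by $I$ and the two adjacent intervals of length $\leb(I)$, which gives $\leb(f(J)) \leqslant (2K+1)\leb(f(I))$.
\end{proof}

We also need Lebesgue's differentiation theorem, in its textbook form for sets that shrink nicely to a point.
See \cite[Theorem 3.22]{Fol}.

\begin{theorem}[Lebesgue]
\label{t:lebesgue}
Let $\sigma$ be a finite Borel measure on $S^1$, and let $h$ be the density of its absolutely continuous part.
For $\leb$-almost every $q$, the value $h(q)$ is finite and
\[
\frac{\sigma(A_n)}{\leb(A_n)} \longrightarrow h(q)
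\]
for all sequences of intervals $A_n \subset B_n$ with $q \in B_n$, $\leb(B_n) \to 0$ and $\inf_n \leb(A_n)/\leb(B_n) > 0$.
\end{theorem}

Note that $A_n$ need not contain $q$.

\section{Stationary measures and decay of excursions}
\label{s:stationary}

The hypothesis of Theorem~\ref{t:main}, taken from \cite{Aze-Gad}, is the following.

\begin{definition}
\label{d:decay}
The measure $\nu$ has \emph{exponential decay for excursions} if, for some $c \geqslant 0$ and $\alpha > 0$, the inequality $\nu(\sh_s(H)) \leqslant e^{-\alpha} \nu(\sh_r(H))$ holds whenever $H \in \calH$ does not contain $x$, $r \geqslant 0$ and $s \geqslant r+c$.
\end{definition}

Applying the inequality $j$ times gives
\begin{equation}
\label{e:decay}
\nu(\sh_{cj}(H)) \leqslant e^{-\alpha j} \, \nu(\sh_0(H)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $L$ from Lemma~\ref{l:intervals} and $M$ from Lemma~\ref{l:doubling}.
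Fix an integer $k$ so large that
\[
2^k \geqslant L(1 + ck^2) \qquad \text{and} \qquad \lambda := M^k e^{-\alpha k^2} < 1.
\]
Let $h$ be the density of the absolutely continuous part of $\sigma = f_* \nu$.
Let $q \notin f(P)$ be a point at which the conclusion of Theorem~\ref{t:lebesgue} holds.
Since $f(P)$ is countable, $\leb$-almost every point is of this kind.
So it suffices to show that $h(q) = 0$.

\medskip
Take $H_n$ and $J_n$ from Lemma~\ref{l:intervals} for $p = f^{-1}(q)$, and put $I_n = 2^{-k} J_n$.
Then $I_n \subset \sh_{ck^2}(H_n)$ and $\sh_0(H_n) \subset J_n$.
By \eqref{e:decay} with $j = k^2$ and by Lemma~\ref{l:doubling}, for all large $n$ we have
\begin{equation}
\label{e:compare}
\nu(I_n) \leqslant e^{-\alpha k^2} \nu(J_n)
\qquad \text{and} \qquad
\leb(f(I_n)) \geqslant M^{-k} \leb(f(J_n)).
\end{equation}
Dividing, and using $\sigma(f(I)) = \nu(I)$, we get
\[
\frac{\sigma(f(I_n))}{\leb(f(I_n))} \leqslant \lambda \, \frac{\sigma(f(J_n))}{\leb(f(J_n))}.
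\]
The intervals $B_n = f(J_n)$ contain $q$, and their lengths tend to zero because $f$ is continuous.
So Theorem~\ref{t:lebesgue} applies with $A_n = f(J_n)$ and, by the second inequality in \eqref{e:compare}, also with $A_n = f(I_n)$.
Both quotients therefore tend to the finite number $h(q)$.
Thus $h(q) \leqslant \lambda h(q)$, and $h(q) = 0$.
\end{proof}

\subsection{Slower decay}
The proof does not use stationarity, and it needs less than exponential decay.
Suppose that $\nu$ is any finite Borel measure with $\nu(\sh_r(H)) \leqslant \psi(r)\, \nu(\sh_0(H))$ for all $r \geqslant 0$ and all $H \in \calH$ not containing $x$, where $\psi(r) = o(r^{-\kappa})$ as $r \to \infty$ and $\kappa = \log_2(2K+1)$.
Given $r$, let $k$ be the least integer with $2^k \geqslant L(1+r)$.
Then $\lambda := M^k \psi(r) \leqslant (2L(1+r))^{\kappa} \psi(r)$, which is less than $1$ for large $r$.
The proof goes through with $r$ in place of $ck^2$ and $\psi(r)$ in place of $e^{-\alpha k^2}$, and shows that $f_* \nu$ is singular for every quasi-symmetry $f$ with constant $K$.
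In particular, the conclusion of Theorem~\ref{t:main} holds whenever the decay is faster than every power of $r$.

\end{document}
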